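\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oQ}{{\mathbb Q}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\oF}{{\mathbb F}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\uk}{{\underline{k}}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hT}{{\widehat T}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Rational maps with the cohomology of a double loop space}
\author{Claude}
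\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all degrees in which the space of based rational maps from $\oP^1$ to a flag manifold of a simply laced group has the rational cohomology of the space of all continuous based maps. Such degrees exist only in type $A$. For full flags in $\cx^{n+1}$ they are the lattice points of $2^{n-1}$ explicit open cones, and they are also exactly the degrees in which the space of rational maps has the rational cohomology ring of $U(n)$. Two of the cones consist of the strictly monotonic degrees, so this proves a conjecture of Bryan, Elek, Manners, Salafatinos and Vakil.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Let $F(n)$ be the manifold of full flags in $\cx^{n+1}$ and let $\Rat_\uk(F(n))$ be the space of based rational maps $\oP^1\to F(n)$ of degree $\uk=(k_1,\dots,k_n)$. It is also the moduli space of framed $SU(n+1)$-monopoles with maximal symmetry breaking and charges $k_i$ \cite{Hu}. Let us recall two facts about its topology.

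The first concerns large degrees. The inclusion of $\Rat_\uk(F(n))$ into the component $\Omega^2_\uk F(n)$ of the double loop space is a homology isomorphism in a range which grows with $\min k_i$. This goes back to Segal \cite{Se} for $n=1$, and it holds for all flag manifolds \cite{Gu,MM,BHMM}. The rational cohomology ring of $\Omega^2_\uk F(n)$ is that of the unitary group $U(n)$.

The second concerns one small degree. In their study of the Gelfand-Zeitlin action, Bielawski and Pidstrygach \cite{BP} identified $\Rat_{(1,\dots,n)}(F(n))$ with the space of $n\times n$ matrices equipped with a cyclic vector, so that
\begin{equation}\Rat_{(1,2,\dots,n)}(F(n))\simeq GL(n,\cx)\times\cx^n.\label{BP}\end{equation}
Thus $U(n)$ appears already here, although Segal's range is empty.

It does not appear in every degree: by another result of \cite{BP}, the degree $(1,\dots,m,\dots,1)$, with $n=2m-1$, gives $T^\ast GL(m,\cx)$. Recently Bryan, Elek, Manners, Salafatinos and Vakil \cite{BEMSV} proved that, for strictly monotonic $\uk$, the class of $\Rat_\uk(F(n))$ in the Grothendieck ring of varieties is that of $GL(n,\cx)$ times an affine space. They ask how the rational homotopy type of $\Rat_\uk(F(n))$ compares with that of $U(n)$, and they conjecture that the rational cohomology rings agree for strictly monotonic $\uk$. The purpose of this article is to find all degrees for which they agree.

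Call a sequence $\uk$ {\em nested} if its entries are positive and distinct and, for all $a<b<c$,
\begin{equation}\text{either $k_b$ lies between $k_a$ and $k_c$, or}\quad k_b>k_a+k_c.\label{nested}\end{equation}
Strictly monotonic sequences of positive integers are nested. So is $(1,4,2)$, while $(2,4,3)$ and $(3,1,2)$ are not. The nested degrees are the lattice points of $2^{n-1}$ disjoint open simplicial cones.

\begin{theorema}\label{A}
The following conditions on a degree $\uk$ are equivalent:
\begin{itemize}
\item[(i)] $\uk$ is nested;
\item[(ii)] the inclusion $\Rat_\uk(F(n))\to\Omega^2_\uk F(n)$ induces an isomorphism on rational cohomology in all dimensions;
\item[(iii)] $H^\ast(\Rat_\uk(F(n));\oQ)\simeq H^\ast(U(n);\oQ)$ as graded rings.
\end{itemize}
If they hold, then {\rm (iii)} is true with coefficients in $\oZ[1/N!]$, where $N=\max k_i$.
\end{theorema}

Condition (ii) says that Segal's theorem holds rationally with infinite range. It makes sense for any flag manifold $Y=G/P$, and we call a degree {\em stable} if it has this property. For example, all positive degrees are stable for $Y=\oP^n$ \cite{CCMM}. We determine the stable degrees for all flag manifolds of types $A$, $D$ and $E$.

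\begin{theorema}\label{B}
Let $Y\neq{\rm pt}$ be a flag manifold of a simple, simply laced group. If $Y$ has a stable degree, then either $Y=F(n)$, or $Y$ is the manifold of flags
\begin{equation}E_1\subset\dots\subset E_p\subset E_q\subset\dots\subset E_n\subset\cx^{n+1},\quad \dim E_i=i,\label{gap}\end{equation}
with a single gap ($0\leq p$, $p+2\leq q\leq n+1$). In the second case a degree is stable if and only if $(k_1,\dots,k_p,K,k_q,\dots,k_n)$ is nested for large $K$.
\end{theorema}

For the half-full flags of \cite{BP}, for instance, the stable degrees are those with $0<k_1<\dots<k_p$.

In the first part of the paper we show that nested degrees are stable. We write $F(n)$ as a tower of projective bundles, as is done in \cite{BEMSV} for monotonic degrees. The corresponding maps between spaces of rational maps need not be fibrations, because splitting types jump. A resolution of the discriminant in the manner of Vassiliev \cite{Va} shows that, rationally, they still behave like sphere bundles.

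The second part proves the converse. Estimates in a range of dimensions are of no use for this, since the first difference between the two spaces may occur arbitrarily high. We use instead the maximal torus of $G$ together with the rotations of $\oP^1$. The equivariant cohomology of the double loop space is given by $n$ explicit equations. In a stable degree every solution of these equations must be accounted for by exactly one torus orbit of equivariant rational curves. These curves are parametrised by open Richardson varieties, whose dimensions are easy to compute. The result is a numerical condition on the degree (Theorem \ref{criterion}), which we then solve.

This condition is necessary for every simple group, and the method of the first part also gives stable degrees for the symplectic groups (Remark \ref{Sp}). We do not classify the stable degrees of groups which are not simply laced.

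\tableofcontents

\part{Rational maps}

\section{Rational maps into flag manifolds}

Let $G$ be a simple, simply connected complex group of rank $n$. We fix a maximal torus and a Borel subgroup $T\subset B$, and write $W$ for the Weyl group and $\alpha_1,\dots,\alpha_n$ for the simple roots. Coroots are viewed as elements of $\ft=\operatorname{Lie}T$. A flag manifold $Y=G/P$, $P\supset B$, has the base point $o=P/P$, and a map $f:\oP^1\to Y$ is {\em based} if $f(\infty)=o$. Its degree $\uk$ is the list of its intersection numbers with the Schubert divisors; all degrees below are nonnegative. The based rational maps of degree $\uk$ form a smooth quasi-projective variety $\Rat_\uk(Y)$, see \cite{BHMM}.

\begin{definition}
A degree $\uk$ is {\em stable} if the inclusion $\Rat_\uk(Y)\to\Omega^2_\uk Y$ induces an isomorphism on rational cohomology.
\end{definition}

{\sl Notation.} For $Y=G/B$ we identify $\uk$ with $\beta=\sum k_i\alpha_i^\vee\in\ft$, and write $Z_\beta=\Rat_\uk(G/B)$, $\Omega_\beta=\Omega^2_\uk(G/B)$. In type $A$ we put $k_0=k_{n+1}=0$, so that $\beta\in\oZ^{n+1}$ has coordinates $\beta_i=k_i-k_{i-1}$.

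\medskip

A rational map to $F(n)$ is a flag of subbundles $E_1\subset\dots\subset E_n\subset\sO^{n+1}$ with $\deg E_i=-k_i$. We are going to choose the $E_i$ one at a time, in the order given by the next lemma.

\begin{lemma}\label{order}
A degree $\uk$ is nested if and only if the interval $[1,n]$ can be emptied by removing one endpoint at a time, in such a way that
\begin{equation}k_l>k_{i-1}+k_{j+1}\quad\text{whenever $l$ is removed from $[i,j]$}.\label{step}\end{equation}
\end{lemma}
\begin{proof}
Let $\uk$ be nested, and remove the indices in the order of increasing $k_l$. By \eqref{nested} no entry lies below both an earlier and a later one, so the remaining indices always form an interval $[i,j]$. The next entry $k_l$ exceeds $k_{i-1}$ and $k_{j+1}$. This is \eqref{step} if $i=1$ or $j=n$. Otherwise \eqref{step} follows from \eqref{nested} applied to $i-1<l<j+1$.

Conversely, \eqref{step} implies that the entries are positive and increase in the order of removal. Of three indices $a<b<c$, the middle one cannot be removed first. If it is removed second, then $k_b$ lies between $k_a$ and $k_c$. If it is removed last, from $[i,j]$, then $k_b>k_{i-1}+k_{j+1}\geq k_a+k_c$.
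\end{proof}

There are $2^{n-1}$ orders of removal, and for each of them \eqref{step} defines one of the cones mentioned in the introduction.

\section{Nested degrees are stable\label{suff}}

\subsection{Nowhere vanishing sections}
Let $X$ be a smooth variety and $E$ a vector bundle of rank $r\geq 2$ on $X\times\oP^1$, with a nowhere vanishing section $e$ over $X\times\{\infty\}$. Write $E_x$ for the restriction to $\{x\}\times\oP^1$, and put
$$\sA=\{(x,s);\enskip s\in H^0(E_x),\ s(\infty)=e(x)\}.$$
Let $\sA^\circ\subset\sA$ be the open set where $s$ has no zeros. The universal section of $E$ over $\sA\times\oP^1$ does not vanish on $\sA^\circ\times\oP^1$ or on $\sA\times\{\infty\}$. It therefore has a relative Euler class
$$\tau\in H^{2r}\bigl((\sA,\sA^\circ)\times(\oP^1,\infty)\bigr)=H^{2r-2}(\sA,\sA^\circ).$$

\begin{lemma}\label{thom}
Suppose that every $E_x$ is a sum of line bundles with degrees between $1$ and $N$, and let $\Lambda$ be $\oZ[1/N!]$ or $\oQ$. Then $\sA$ is an affine bundle over $X$, and multiplication by $\tau$ is an isomorphism
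$$H^{m}(X;\Lambda)\to H^{m+2r-2}(\sA,\sA^\circ;\Lambda)\quad\text{for all $m$.}$$
\end{lemma}
\begin{proof}
The bundles $E_x(-1)$ are globally generated and have no $H^1$. Hence $\sA$ is an affine bundle over $X$, the universal section is transverse to zero, and its zero set $\widetilde\Sigma\subset\sA\times\cx$ is an affine bundle over $X\times\cx$. Let $\Sigma=\sA-\sA^\circ$. The projection $p:\widetilde\Sigma\to\Sigma$ is finite and surjective. Poincar\'e duality identifies $H^\ast(X)=H^\ast(\widetilde\Sigma)$ and $H^\ast(\sA,\sA^\circ)$ with the Borel-Moore homology of $\widetilde\Sigma$ and of $\Sigma$, and it identifies multiplication by $\tau$ with $p_\ast$. It is therefore enough to show that $p^\ast:H_c^\ast(\Sigma)\to H^\ast_c(\widetilde\Sigma)$ is an isomorphism. By the Leray spectral sequence over $X$, we may assume that $X$ is a point.

Let $p_j:\widetilde\Sigma_j\to\Sigma$ be the $j$-fold fibre product of $p$. For $j\leq N$, let $\sC_j$ be the direct summand of $p_{j\ast}\Lambda$ on which the symmetric group acts by the sign character. A section has at most $N$ zeros, so we have an exact sequence of sheaves
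$$0\to\Lambda_\Sigma\to\sC_1\to\dots\to\sC_N\to0.$$
Its stalk at $s$ is the augmented cochain complex of the simplex spanned by the zeros of $s$. Tuples with a repeated point do not contribute to $\sC_j$. Thus $H_c^\ast(\Sigma;\sC_j)$ is the sign part of the compactly supported cohomology of the space of $(s,z_1,\dots,z_j)$, where the $z_i$ are distinct zeros of $s$.

Dividing $s$ by $\prod(z-z_i)$ identifies this space with the product of the ordered configuration space of $j$ points in $\cx$ and of
$$\{s'\in H^0(E(-j));\enskip s'(\infty)=e\}.$$
The second factor is empty or an affine space. The cohomology of the first factor is torsion free, and for $j\geq2$ it does not contain the sign representation (see \cite{Va}). Hence $H_c^\ast(\Sigma;\sC_j)=0$ for $j\geq 2$, and $H_c^\ast(\Sigma)=H_c^\ast(\Sigma;\sC_1)=H^\ast_c(\widetilde\Sigma)$.
\end{proof}

\subsection{Projective bundles}
Let $Y'\to Y$ be a projection of flag manifolds, where $Y$ may be a point. Suppose that $Y'$ is the bundle of lines in a vector bundle $\sE$ of rank $r\geq2$. A based map to $Y'$ is a based map $f$ to $Y$ together with a line subbundle of $f^\ast\sE$, prescribed at $\infty$. Accordingly, a degree for $Y'$ is a pair $\uk'=(\uk,m)$, where $-m$ is the degree of the subbundle.

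\begin{proposition}\label{one}
Suppose that, for every $f\in\Rat_\uk(Y)$, all summands of $f^\ast\sE\otimes\sO(m)$ have positive degree. If $\uk$ is stable for $Y$, then $\uk'$ is stable for $Y'$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{thom} to $X=\Rat_\uk(Y)$ and $E_f=f^\ast\sE\otimes\sO(m)$, with $e$ spanning the prescribed line. Then $\sA^\circ=\Rat_{\uk'}(Y')$. Define $(\sA_{\rm top},\sA^\circ_{\rm top})$ and $\tau$ in the same way, using continuous maps and continuous sections. We have $\sA_{\rm top}\simeq\Omega^2_\uk Y$. Also $\sA^\circ_{\rm top}\simeq\Omega^2_{\uk'}Y'$, because the space of based maps $S^2\to\cx^\ast$ is contractible.

The fibre of $\sA^\circ_{\rm top}\to\Omega^2_\uk Y$ is homotopy equivalent to $\Omega^2S^{2r-1}$, which has the rational cohomology of $S^{2r-3}$. So the relative rational cohomology of a fibre of $(\sA_{\rm top},\sA_{\rm top}^\circ)$ is $1$-dimensional. It is spanned by $\tau$, since by Lemma \ref{thom} the class $\tau$ is already nonzero on the holomorphic sections over a point of $X$. By the Leray-Hirsch theorem, $H^\ast(\sA_{\rm top},\sA^\circ_{\rm top};\oQ)$ is the free module over $H^\ast(\Omega^2_\uk Y;\oQ)$ generated by $\tau$.

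The inclusion $(\sA,\sA^\circ)\to(\sA_{\rm top},\sA^\circ_{\rm top})$ is therefore an isomorphism on relative rational cohomology, and on that of the total spaces. The five lemma finishes the proof.
\end{proof}

\subsection{The tower}

\begin{theorem}\label{tower}
A nested degree $\uk$ is stable for $F(n)$, and the cohomology of $\Rat_\uk(F(n))$ with coefficients in $\oZ[1/N!]$, $N=\max k_i$, is an exterior algebra on generators of dimensions $1,3,\dots,2n-1$. A degree for the flag manifold \eqref{gap} is stable if $(k_1,\dots,k_p,K,k_q,\dots,k_n)$ is nested for large $K$.
\end{theorem}
\begin{proof}
Choose the $E_l$ in the order of Lemma \ref{order}. When the remaining interval is $[i,j]$, we have a rational map to the manifold $Y$ of flags
$$E_1\subset\dots\subset E_{i-1}\subset E_{j+1}\subset\dots\subset E_n.$$
Let $Q=E_{j+1}/E_{i-1}$, with $E_0=0$ and $E_{n+1}=\sO^{n+1}$. The summands of $E_{j+1}$ have nonpositive degrees with sum $-k_{j+1}$, and those of $\sO^{n+1}/E_{i-1}$ have nonnegative degrees with sum $k_{i-1}$. Since $Q$ is a quotient of the first bundle and a subbundle of the second, its summands have degrees in $[-k_{j+1},k_{i-1}]$.

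Choosing $E_i$ means choosing a line subbundle of $Q$ of degree $-m$, where $m=k_i-k_{i-1}$. The summands of $Q(m)$ have degrees between $k_i-k_{i-1}-k_{j+1}$ and $k_i$, and so, by \eqref{step}, between $1$ and $N$. The same holds for $E_j$, with $Q^\ast$ in place of $Q$ and $m=k_j-k_{j+1}$. Proposition \ref{one} now shows, by induction, that every stage of the tower is stable. For the flags \eqref{gap} we stop at the interval $[p+1,q-1]$, the entry $K$ being the last one to be removed.

The rank $r$ of $Q$ takes successively the values $n+1,n,\dots,2$. Assume inductively that the cohomology of $X=\Rat_\uk(Y)$ over $\oZ[1/N!]$ is an exterior algebra on generators of dimensions $2r-1,2r+1,\dots,2n-1$. Then $H^{2r-2}(X)=0$, so $\tau$ restricts to zero on $\sA$. By Lemma \ref{thom}, the exact sequence of the pair gives $H^\ast(\sA^\circ)=H^\ast(X)\oplus H^\ast(X)y$, with $y$ of dimension $2r-3$. As there is no torsion, $y^2=0$.
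\end{proof}

\begin{remark}\label{Sp}
For $G=Sp(2n,\cx)$, choose isotropic subbundles $E_1\subset\dots\subset E_n$, $\deg E_i=-k_i$, in this order. The summands of $E_i^\perp/E_i$ have degrees at least $-k_i$. Proposition \ref{one} shows that $\uk$ is stable for $G/B$ if $k_1>0$ and $k_{i+1}>2k_i$ for all $i<n$.
\end{remark}

\part{Torus actions}

\section{Equivariant cohomology of the double loop space}

The torus $\hT=T\times\cx^\ast$ acts on $Z_\beta$ and on $\Omega_\beta$ by
$$\bigl((t,s).f\bigr)(z)=t.f(s^{-1}z).$$
We identify $H^\ast(B\hT)$ with the polynomials in $(x,\hbar)\in\ft\oplus\cx$. Let $P_1,\dots,P_n$ be homogeneous generators of the $W$-invariant polynomials on $\ft$, of degrees $d_1,\dots,d_n$, and put
\begin{equation}F_j(x,\hbar)=\frac{P_j(x)-P_j(x-\hbar\beta)}{\hbar}.\label{F}\end{equation}
The following is an instance of Haefliger's model for spaces of sections \cite{Ha}.

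\begin{proposition}\label{model}
The Koszul complex
$$H^\ast(B\hT;\oQ)\otimes{\textstyle\bigwedge}(y_1,\dots,y_n),\qquad \deg y_j=2d_j-3,\quad dy_j=F_j,$$
is a relative Sullivan model of the Borel construction of $\Omega_\beta$. Setting $\hbar=0$ gives a model for the action of $T$, with $dy_j=\partial_\beta P_j$.
\end{proposition}
\begin{proof}
Over $B\hT$ we have the universal $T$-bundle, with characteristic class $x$, and the sphere bundle $S=E\hT\times_{\hT}\oP^1$, with sections $0$ and $\infty$. Recall that $G/B$ is the homotopy fibre of $BT\to BG$. Up to homotopy, a point of the Borel construction lying over $b\in B\hT$ thus consists of:
\begin{itemize}
\item[(a)] a $T$-bundle of degree $\beta$ on the sphere $S_b$, identified at $\infty$ with the fibre of the universal bundle;
\item[(b)] a trivialisation of the induced $G$-bundle, extending the one at $\infty$.
\end{itemize}
The choices in (a) form a contractible space, so we may fix one $T$-bundle on $S$. Its class $\xi$ restricts to $x$ along $\infty$ and to $x-\hbar\beta$ along $0$. (The sign can be checked on the maps $z\mapsto z^\lambda y$ of the next section.)

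The choices in (b) are the paths between two sections of a bundle over $B\hT$ with fibre $\Omega^2BG$. The $P_j$ identify $BG$ rationally with $\prod K(\oQ,2d_j)$. Integration over the sphere then identifies this bundle, rationally, with the trivial bundle with fibre $\prod K(\oQ,2d_j-2)$. One of the two sections is zero. The other is given by the classes $\int_{\oP^1}P_j(\xi)$, which equal $\pm F_j$ by the localisation formula for $\oP^1$. Hence the Borel construction is rationally the homotopy fibre of $(F_1,\dots,F_n):B\hT\to\prod K(\oQ,2d_j-2)$.
\end{proof}

In particular, $H^\ast(\Omega_\beta;\oQ)$ is an exterior algebra on $n$ generators of odd dimension. If $\beta$ is stable, then the Koszul complexes above also compute the equivariant cohomology of $Z_\beta$.

\section{Equivariant rational maps}

We say that $\beta$ is {\em generic} if it lies in no proper subspace of $\ft$ spanned by coroots. A {\em coweight} is an element $\lambda\in\ft$ on which all roots take integer values. For a coweight $\lambda$ we put
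$$\ell(\lambda)=\#\{\alpha>0;\enskip\langle\alpha,\lambda\rangle>0\}.$$

\begin{definition}\label{tight}
A degree $\beta$ is {\em tight} if it is generic and
\begin{equation}\ell(\lambda)-\ell(\lambda-\beta)=n\label{star}\end{equation}
for every coweight $\lambda$ such that $\lambda-\beta\in W\lambda$.
\end{definition}

\begin{theorem}\label{criterion}
For any simple group $G$, a stable degree for $G/B$ is tight.
\end{theorem}

The proof occupies the rest of this section. We use complex coefficients, and we replace $T$ by its image in the adjoint group, which does not change equivariant cohomology. The localisation theorem \cite{Qu} says the following. If a torus acts on a variety $Z$, and $\zeta$ is an element of its Lie algebra with fixed set $Z^\zeta$, then the restriction map from the equivariant cohomology of $Z$ to that of $Z^\zeta$ becomes an isomorphism after localising at the maximal ideal of $\zeta$.

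\subsection{The equations}

\begin{lemma}\label{generic}
A stable degree is generic.
\end{lemma}
\begin{proof}
Otherwise there is a nonzero $\zeta\in\ft$ such that $\beta$ is a linear combination of coroots $\alpha^\vee$ with $\langle\alpha,\zeta\rangle=0$. The differential of $P_j$ at $\zeta$ is invariant under the corresponding reflections, so $\partial_\beta P_j(\zeta)=0$ for all $j$. By Proposition \ref{model}, the localisation of $H_T^\ast(Z_\beta)$ at $\zeta$ is nonzero. Hence $\zeta$ fixes some $f\in Z_\beta$.

The image of $f$ lies in the component through $o$ of the fixed set of $\zeta$ in $G/B$. This component is the full flag manifold of the centraliser of $\zeta$, a proper Levi subgroup. Therefore $\beta$ is a nonnegative integer combination of the simple coroots of this subgroup, of which there are fewer than $n$. This contradicts Proposition \ref{count} of the Appendix.
\end{proof}

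\begin{lemma}\label{regular}
Let $\beta$ be generic and let $\lambda-\beta=w\lambda$, $w\in W$. Then $\lambda$ is regular, and near $(\lambda,1)$ the polynomials $F_1,\dots,F_n$ cut out transversally the line $\cx(\lambda,1)$.
\end{lemma}
\begin{proof}
If $w$ fixed a nonzero vector, it would be a product of reflections fixing this vector, and $\beta=(1-w)\lambda$ would not be generic. Thus $1-w$ is invertible and, in particular, $\det w=(-1)^n$. If a reflection $s$ fixed $\lambda$, the same would apply to $ws$, which has the opposite determinant. So $\lambda$ is regular, and the differential $dP$ of $P=(P_1,\dots,P_n)$ at $\lambda$ is invertible. We have $F(x,1)=P(x)-P(w^{-1}(x-\beta))$. This vanishes at $\lambda$, with the invertible differential $dP\circ(1-w^{-1})$. Finally, the $F_j$ are homogeneous.
\end{proof}

\subsection{The fixed sets}
An {\em open Richardson variety} in $G/B$ is a nonempty intersection of two orbits of opposite Borel subgroups. The intersection is transverse. If it has dimension $d$, then its number of points over $\oF_q$ is given by a Kazhdan-Lusztig $R$-polynomial, which is monic of degree $d$ and has constant term $(-1)^d$ \cite{KL,De}.

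\begin{lemma}\label{fixed}
Let $\lambda$ be a regular coweight. The fixed set $Z_\beta^\lambda$ of $(\lambda,1)$ in $Z_\beta$ is either empty or isomorphic to an open Richardson variety of dimension $\ell(\lambda)-\ell(\lambda-\beta)$.
\end{lemma}
\begin{proof}
The fixed maps are those of the form $f(z)=z^\lambda y$, $y\in G/B$. Since $\lambda$ is regular, $f(0)=vo$ for some $v\in W$. Let $\omega$ be a fundamental weight, and apply $z^\lambda$ to a vector representing $y$ in the corresponding representation. The highest power of $z$ which occurs is $\langle\omega,\lambda\rangle$, because $f(\infty)=o$, and the lowest one is $\langle v\omega,\lambda\rangle$. Hence $f$ has degree $\lambda-v^{-1}\lambda$, and $v$ is determined by the equation $v^{-1}\lambda=\lambda-\beta$.

It follows that $f\mapsto f(1)$ identifies $Z_\beta^\lambda$ with the intersection of the cell which flows to $o$ as $z\to\infty$ and the cell which flows to $vo$ as $z\to0$. These are orbits of the opposite Borel subgroups defined by $-\lambda$ and $\lambda$. The tangent weights at $o$ are the $-\alpha$, $\alpha>0$, so the first cell has dimension $\ell(\lambda)$. The tangent weights at $vo$ are the $-v\alpha$, $\alpha>0$, so the second cell has codimension $\ell(v^{-1}\lambda)$.
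\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
Let $\beta$ be stable, hence generic, and let $\lambda$ be a coweight with $\lambda-\beta\in W\lambda$. By Proposition \ref{model} and Lemma \ref{regular}, the localisation of $H^\ast_\hT(Z_\beta)$ at $(\lambda,1)$ is the local ring of the line $\cx(\lambda,1)$ at this point. The same is then true for $H_\hT^\ast(Z_\beta^\lambda)$.

The torus $\hT$ is the product of $T$ and of the subgroup $\{(s^\lambda,s)\}$, which acts trivially on $Z_\beta^\lambda$. Thus $H^\ast_\hT(Z_\beta^\lambda)=H_T^\ast(Z_\beta^\lambda)\otimes\cx[\hbar]$. Setting $\hbar=1$, we find that the graded module $H_T^\ast(Z_\beta^\lambda)$ becomes $1$-dimensional after localising at the origin of $\ft$. Hence
$$H_T^\ast(Z_\beta^\lambda)=\cx.$$

In particular, $Z^\lambda_\beta$ is nonempty. An orbit map $T\to Z_\beta^\lambda$ is an isomorphism on $T$-equivariant cohomology, and therefore on ordinary cohomology. It is algebraic, so it is an isomorphism of mixed Hodge structures. By Poincar\'e duality and Katz's theorem (see the Appendix), the $R$-polynomial of $Z_\beta^\lambda$ is $q^{d-n}(q-1)^n$, where $d=\dim Z_\beta^\lambda$. Its constant term is nonzero, so $d=n$. By Lemma \ref{fixed}, this is \eqref{star}.\hfill$\Box$

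\section{Tight degrees of simply laced groups}

In this section $G$ is simply laced and we identify roots with coroots. Observe that all $k_i$ are positive in a generic degree. We first show how to pass to root systems of smaller rank.

\begin{lemma}\label{sub}
Let $\gamma_1,\dots,\gamma_r$ be positive roots which are the simple roots of a subsystem $\Phi'$, with Weyl group $W'$. Suppose that, together with $n-r$ simple roots $\alpha_i$, $i\in J$, they form a basis of the root lattice. Let $\beta$ be tight, and suppose that
$$\beta=\beta'+\sum_{i\in J}m_i\alpha_i,\qquad \beta'\in\oZ\Phi',\quad m_i>0.$$
Let $\lambda'$ be a coweight of $\Phi'$ with $\lambda'-\beta'=w'\lambda'$, $w'\in W'$. Then there is a coweight $\nu$ of $G$, which agrees with $\lambda'$ on $\Phi'$, such that $\ell(\nu)-\ell(w'\nu)=r$.
\end{lemma}
\begin{proof}
Order $J$ as $i_1,\dots,i_{n-r}$, and put $\nu_0=\nu$, $\nu_t=\nu_{t-1}+m_{i_t}\alpha_{i_t}$. The conditions $\langle\alpha_{i_t},\nu_{t-1}\rangle=-m_{i_t}$ prescribe integer values for the $\langle\alpha_i,\nu\rangle$, $i\in J$. Together with the values on $\Phi'$, they determine a coweight $\nu$. Now $\nu_t$ is the image of $\nu_{t-1}$ under the simple reflection in $\alpha_{i_t}$, and $\ell(\nu_t)=\ell(\nu_{t-1})+1$. For $\lambda=\nu_{n-r}$ we get $\ell(\lambda)=\ell(\nu)+n-r$ and $\lambda-\beta=\nu-\beta'=w'\nu\in W\lambda$. The statement follows from \eqref{star}.
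\end{proof}

\begin{lemma}\label{restrict}
The restriction of a tight degree to a connected subdiagram of the Dynkin diagram is tight.
\end{lemma}
\begin{proof}
Genericity is clearly inherited. Apply Lemma \ref{sub} with the $\gamma_i$ the simple roots of the subdiagram. The group $W'$ permutes the positive roots outside $\Phi'$, so only the roots of $\Phi'$ contribute to $\ell(\nu)-\ell(w'\nu)$.
\end{proof}

\subsection{Type $A$}
Here $\ell(\lambda)$ is the number of pairs $i<j$ with $\lambda_i>\lambda_j$. A degree is generic if no nonempty proper subset of the coordinates $\beta_i=k_i-k_{i-1}$ has sum zero. This implies that the $k_i$ are distinct and that $k_b\neq k_a+k_c$ for $a<b<c$.

\begin{proposition}\label{typeA}
A tight degree for $F(n)$ is nested.
\end{proposition}
\begin{proof}
For $n=3$ we have $\beta=(k_1,\,k_2-k_1,\,k_3-k_2,\,-k_3)$. Consider the coweight
\begin{equation}\lambda=(k_1,\ k_2-k_3,\ 0,\ k_1-k_3),\quad\text{for which}\quad\lambda-\beta=(\lambda_3,\lambda_4,\lambda_2,\lambda_1).\label{test}\end{equation}
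If $k_2<k_1,k_3$, then $\lambda_1$ is the largest coordinate and $\lambda_2$ the smallest, and we find $\ell(\lambda)-\ell(\lambda-\beta)=3-2=1$. So such a degree is not tight.

Now let $\uk$ be tight, with $n$ arbitrary. By Lemma \ref{restrict} and the case just treated, no $k_i$ with $1<i<n$ is smaller than both its neighbours. The sequence therefore increases strictly up to its maximum, and decreases strictly after it. It remains to exclude triples $a<b<c$ with
\begin{equation}k_a,\,k_c<k_b<k_a+k_c.\label{peak}\end{equation}
Given such a triple, consider the subsystem of type $A_3$ with simple roots
$$\gamma_1=\alpha_a+\dots+\alpha_{b-1},\qquad\gamma_2=\alpha_b,\qquad\gamma_3=\alpha_{b+1}+\dots+\alpha_c,$$
and let $\beta'=k_a\gamma_1+k_b\gamma_2+k_c\gamma_3$. We have $k_i>k_a$ for $a<i<b$, and $k_i>k_c$ for $b<i<c$. Hence $\beta-\beta'$ is a combination of the $\alpha_i$, $i\neq a,b,c$, with positive coefficients, and Lemma \ref{sub} applies.

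Let $\lambda'$ be the coweight \eqref{test} for the degree $(k_a,k_b,k_c)$. By \eqref{peak}, $\lambda'_1>\lambda'_2>\lambda'_3,\lambda'_4$. We pass from $\lambda'$ to $\lambda'-\beta'$ by moving $\lambda'_2$ two places to the right, and then $\lambda_1'$ three places to the right. Each of these five transpositions moves a larger coordinate past a smaller one. Applied to $\nu$, each of them lowers $\ell$ by at least one. Thus $\ell(\nu)-\ell(w'\nu)\geq5$, whereas Lemma \ref{sub} gives the value $3$.
\end{proof}

\subsection{Types $D$ and $E$}

\begin{proposition}\label{typeD}
A group of type $D_n$, $n\geq4$, or $E_n$ has no tight degree.
\end{proposition}
\begin{proof}
By Lemma \ref{restrict} it is enough to consider $D_4$. Suppose that $\beta$ is tight. Let $m$ be its entry at the central node and $a<b<c$ the entries at the outer nodes, which are distinct by genericity. The triples $(a,m,b)$ and $(b,m,c)$ are nested by Lemma \ref{restrict} and Proposition \ref{typeA}. The second one shows that $m>b$, and then the first one gives $m>a+b$.

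Take the simple roots $e_1-e_2$, $e_2-e_3$, $e_3-e_4$, $e_3+e_4$. Using the symmetry of the diagram, we may assume that their coefficients in $\beta$ are $c,m,a,b$. Then $\beta=(c,\,m-c,\,a+b-m,\,b-a)$. Put
$$h=\frac{m-c}{2},\qquad u=\frac{m+c}{2}-b,\qquad v=b-h,\qquad p=\frac{m+c}{2}-a.$$
Then $\lambda=(u,h,v,p)$ is a coweight, and $\lambda-\beta=(-v,-h,p,u)$ lies in $W\lambda$. By Lemma \ref{regular} the absolute values of $u,h,v,p$ are distinct. Moreover
$$p>u>|h|,\qquad p>|v|,\qquad u+v>0,\qquad v+h>0.$$
Indeed, $p-u=b-a$, $u-|h|=\min\{m,c\}-b$, $p-v=m-a-b$, $p+v=b+c-a$, $u+v=c$ and $v+h=b$.

For $i<j$, the two roots $e_i\pm e_j$ contribute $1+\sgn\lambda_i$ to $\ell(\lambda)$ if $|\lambda_i|>|\lambda_j|$, and they contribute $1$ otherwise. Writing $[\,\cdot\,]$ for the indicator of an inequality, we obtain
\begin{align*}
\ell(\lambda)&=7+[u>|v|]+\sgn(h)\,[|h|>|v|],\\
\ell(\lambda-\beta)&=7-\sgn(v)\,[|v|>u]-\sgn(v)\,[|v|>|h|].
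\end{align*}
In each of the pairs $(u,v)$ and $(v,h)$, the number of larger absolute value is positive. Hence $\ell(\lambda)-\ell(\lambda-\beta)=2$, contrary to \eqref{star}.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

\subsection{Full flags}
By Theorem \ref{tower}, condition (i) of Theorem \ref{A} implies (ii), (iii) and the statement about $\oZ[1/N!]$. By Theorem \ref{criterion} and Proposition \ref{typeA}, (ii) implies (i). It remains to show that (iii) implies (ii). For $n=1$, (iii) forces $k_1>0$, which is (i), so let $n\geq2$. We use the following case of a theorem of Gendron and Tahar.

\begin{theorem}[\cite{GT}]\label{GT}
Let $\beta_1,\dots,\beta_{n+1}$ be nonzero integers with sum $0$ and greatest common divisor $g$. If the sum of the positive $\beta_i$ exceeds $(n-1)g$, then there is a meromorphic $1$-form on $\oP^1$ which has a single zero, of order $n-1$, and $n+1$ simple poles with residues $\beta_i$.
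\end{theorem}

Assume (iii). By Proposition \ref{count}, $\beta$ is not a nonnegative integer combination of fewer than $n$ positive roots. If some $\beta_i$ were zero, then $\beta$ would be such a combination of the simple roots of a subsystem of type $A_{n-1}$. Further, the partial sums of the $\beta_i$ are nonnegative, so $\beta/g$ is a sum of $M$ positive roots, where $Mg$ is the sum of the positive $\beta_i$. Hence $M\geq n$, and Theorem \ref{GT} applies.

Take the power sums as the invariants $P_j$. Up to constants, the $\partial_\beta P_j$ are then the restrictions to $\ft$ of the polynomials
$$\phi_j(x)=\sum_{i=1}^{n+1}\beta_ix_i^j,\qquad j=1,\dots,n.$$
We claim that no $\phi_j$ lies in the ideal generated by $\phi_1,\dots,\phi_{j-1}$. Since $\sum\beta_i=0$, translating all $x_i$ by the same amount changes $\phi_j$ only by an element of this ideal. So it makes no difference whether we work on $\ft$ or on $\cx^{n+1}$.

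Put the zero of the form given by Theorem \ref{GT} at $\infty$, and let $x_1,\dots,x_{n+1}$ be its poles. The form is
$$\sum_i\frac{\beta_i\,dz}{z-x_i}=\sum_{j\geq1}\phi_j(x)z^{-j-1}dz,$$
so $\phi_1,\dots,\phi_{n-1}$ vanish at $x$ and $\phi_n$ does not. This proves the claim for $j=n$. The differentials of $\phi_1,\dots,\phi_{n-1}$ at $x$ are linearly independent, by the Vandermonde determinant. This proves it for $j<n$.

Let $R=H^\ast(BT;\oQ)$. By (iii), the Borel construction of $Z_\beta$ for $T$ has a relative Sullivan model $R\otimes\bigwedge(y_1',\dots,y'_n)$ with $\deg y'_j=2j-1$. The inclusion $Z_\beta\to\Omega_\beta$ induces a map of differential $R$-algebras
$$\psi:R\otimes{\textstyle\bigwedge}(y_1,\dots,y_n)\to R\otimes{\textstyle\bigwedge}(y'_1,\dots,y'_n),$$
where the source is the model of Proposition \ref{model}. If (ii) fails, there is a smallest $j$ such that $y'_j$ does not occur in $\psi(y_j)$. Then $\psi$ is an isomorphism between the subalgebras generated over $R$ by the first $j-1$ variables, and $\psi(y_j)=\psi(\eta)$ for some $\eta\in R\otimes\bigwedge(y_1,\dots,y_{j-1})$. Hence $\partial_\beta P_j=d\eta$. Taking the component in $R$, we see that $\partial_\beta P_j$ lies in the ideal generated by the $\partial_\beta P_i$, $i<j$. This contradicts the claim, and Theorem \ref{A} is proved.\hfill$\Box$

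\subsection{Partial flags}
The condition in Theorem \ref{B} is sufficient by Theorem \ref{tower}. Conversely, let $\uk$ be stable for $Y=G/P$, and let $L$ be the commutator subgroup of a Levi factor of $P$.

The rational cohomology of $\Omega^2_\uk Y$ is a free graded commutative algebra, and it is finite-dimensional because $\Rat_\uk(Y)$ is a variety. Thus it has no generators of even dimension, i.e.\ $\pi_{2d}(Y)\otimes\oQ=0$ for $d\geq2$. By the exact homotopy sequence, $\pi_\ast(L)\otimes\oQ\to\pi_\ast(G)\otimes\oQ$ is injective. Equivalently, every invariant polynomial of $L$ is the restriction of one of $G$.

Quadratic invariants show that $L$ is trivial or simple. The remaining invariants restrict $L$ as follows.
\begin{itemize}
\item Groups of types $D_n$, $n\geq 4$, and $E_n$ have no cubic invariant, so in these cases $L$ is not of type $A_m$, $m\geq2$.
\item The Pfaffian of $D_m\subset D_n$, $4\leq m<n$, is not a restriction.
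\item The groups $E_n$ have no basic invariant of degree $4$, which excludes $D_m\subset E_n$.
\item The degree $5$ excludes $E_6\subset E_7,E_8$, and the degree $6$ excludes $E_7\subset E_8$.
\end{itemize}
Hence either $P=B$, or $G$ is of type $A$ and $Y$ is of the form \eqref{gap}, or $G$ is of type $D$ or $E$ and $L=SL(2,\cx)$.

In each case $G/B\to Y$ is a tower of projectivised vector bundles. Only finitely many splitting types occur in a family of bundles on $\oP^1$ parametrised by a variety. So the hypothesis of Proposition \ref{one} holds at each step, provided we take the new entry of the degree large enough. We obtain a stable degree for $G/B$ which extends $\uk$, and whose new entries may be taken arbitrarily large. By Theorem \ref{criterion} and Propositions \ref{typeA} and \ref{typeD}, $G$ is of type $A$ and the extended degree is nested. A subsequence of a nested sequence is nested, so we may discard all new entries but one.\hfill$\Box$

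\appendix
\section{Counting rational maps}

We recall here the number of points of $Z_\beta$ over a finite field, and deduce from it the fact used in Lemma \ref{generic} and in the proof of Theorem \ref{A}.

The pole location map sends a based rational map to the divisor in the affine line along which it leaves the open cell. Its fibres are products, over the poles, of the spaces $\mathcal{LPP}_\gamma$ of local principal parts \cite{BHMM,BP}. Let $|\gamma|$ denote the sum of the coefficients of $\gamma$ with respect to the simple coroots. The Gindikin-Karpelevich formula, in the geometric form given in \cite{BFK}, reads
$$\sum_\gamma\#\mathcal{LPP}_\gamma(\oF_q)\,q^{-|\gamma|}e^\gamma=\prod_{\alpha^\vee>0}\frac{1-q^{-1}e^{\alpha^\vee}}{1-e^{\alpha^\vee}}.$$
Taking the product over the closed points of the affine line, whose zeta function is $(1-qt)^{-1}$, we obtain
\begin{equation}\sum_\beta\#Z_\beta(\oF_q)\,e^\beta=\prod_{\alpha^\vee>0}\frac{1-q^{|\alpha^\vee|}e^{\alpha^\vee}}{1-q^{|\alpha^\vee|+1}e^{\alpha^\vee}}.\label{GK}\end{equation}

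Katz's theorem \cite{Ka} states that, if the number of points of a variety over $\oF_q$ is a polynomial in $q$, then this polynomial equals $\sum_{i,m}(-1)^i\dim\operatorname{gr}^W_mH^i_c\cdot q^{m/2}$, where $\operatorname{gr}^W$ refers to the weight filtration.

\begin{proposition}\label{count}
Suppose that $H^\ast(Z_\beta;\oQ)$ is an exterior algebra on $n$ generators of odd dimension. Then $\beta$ is not a nonnegative integer combination of fewer than $n$ positive coroots.
\end{proposition}
\begin{proof}
By \eqref{GK}, $\#Z_\beta(\oF_q)$ is a sum over all ways of writing $\beta$ as a nonnegative integer combination of positive coroots. A combination which involves exactly $s$ distinct coroots contributes a power of $q$ times $(1-q^{-1})^s$. All terms are positive for $q>1$, so the order of vanishing of the sum at $q=1$ is the smallest $s$ which occurs.

On the other hand, Deligne's splitting of the weight filtration is multiplicative. We may therefore choose the generators of $H^\ast(Z_\beta;\cx)$ to be homogeneous, of weights $m_1,\dots,m_n$. By Poincar\'e duality and Katz's theorem,
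$$\#Z_\beta(\oF_q)=q^{\dim Z_\beta}\prod_{j=1}^n\bigl(1-q^{-m_j/2}\bigr),$$
which vanishes at $q=1$ to order at least $n$.
\end{proof}

\end{document}
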